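\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\zd}{{\mathbb Z}^d}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\nul}{{\bf 0}}
\newcommand{\T}{{\cal T}}
\newcommand{\h}{\widehat}
\newcommand{\w}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\centerline{\Large\bf On a short construction of multivariate}
\smallskip
\centerline{\Large\bf symmetric frame-like wavelets}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
For every dilation matrix, every $n$ and every center $c\in\frac12\zd$, A.~Krivoshein
found all point symmetric masks with sum rule of order $n$, and attached to each of them
a symmetric/antisymmetric frame-like wavelet system with approximation order $n$.
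We give a short self-contained proof of this theorem, for both kinds of point symmetry at once.
The masks are found by solving the problem without symmetry and then averaging.
The dual wavelet masks are the images of monomials and binomials under one operator.
Reconstruction, vanishing moments and symmetry each follow from a one-line computation with that operator.
The same argument covers the axial symmetric and highly symmetric cases.

\vspace{.5cm}
{\bf Keywords:} frame-like wavelet systems, symmetry, sum rule, approximation order, Laplacian pyramid

\vspace{.5cm}
{\bf Mathematics Subject Classifications:} 42C40

\section{Introduction}

Symmetry of wavelets is hard to achieve in several variables, and a number of constructions
have been proposed (see \cite{GLS}, \cite{Han}, \cite{KST}, \cite{Kr}, \cite{KrInt}, \cite{Kr18}).
Frame-like systems~\cite{KrSk} leave enough freedom for it. They come from the mixed extension
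principle of A.~Ron and Z.~Shen~\cite{RS} when vanishing moments are required of the dual wavelets only.
The main theorem of A.~Krivoshein's paper~\cite{Kr} has three parts, valid for any dilation matrix $M$,
any order $n$ and any $c\in\frac12\zd$.
\begin{itemize}
\item[(I)] The masks that are symmetric about $c$ and have sum rule of order $n$ admit an explicit
parametrization, and all Taylor data at the origin compatible with the symmetry occur
\cite[Theorems 9, 10, 16, 17]{Kr}.
\item[(II)] Every such mask has a symmetric dual mask \cite[Theorem 18]{Kr}.
\item[(III)] Every such pair is completed by $|\det M|$ explicit pairs of symmetric/antisymmetric
wavelet masks, the dual ones having vanishing moments of order $n$ \cite[Theorems 19, 21]{Kr}.
The resulting system is frame-like and has approximation order $n$.
\end{itemize}
Our aim is a simpler proof of all three parts. No result of \cite{Kr} or \cite{KrSk} is assumed.

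\subsection{Notations}

Throughout, $n$ is a fixed positive integer, $M$ is an integer $d\times d$ matrix with all eigenvalues
outside the closed unit disc, $M^*$ is its transpose, and $m=|\det M|$.
The digits $D=\{s_1,\dots,s_m\}$ are arbitrary representatives of $\zd/M\zd$, and $\Gamma\ni\nul$
is a set of representatives of $M^{*-1}\zd/\zd$. For $a\in\rd$ and $\alpha\in\zd_+$ put
$$
e_a(\xi)=e^{2\pi i(a,\xi)},\qquad
\Pi_\alpha(\xi)=\prod_{j=1}^d(1-e^{2\pi i\xi_j})^{\alpha_j},\qquad |\alpha|=\alpha_1+\dots+\alpha_d .
$$
For $k\in\zd$ and $\gamma\in\Gamma$, orthogonality of the characters of $\zd/M\zd$ gives
\begin{equation}\label{char}
\sum_{\gamma'\in\Gamma}e_k(\gamma')=\begin{cases}m,&k\in M\zd,\\0,&k\notin M\zd,\end{cases}
\qquad\qquad \sum_{s\in D}e_s(\gamma)=m\,\delta_{\gamma\nul}.
\end{equation}
The ring of trigonometric polynomials, spanned over $\mathbb C$ by $e_k$, $k\in\zd$, is denoted by $\T$.
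Its subring $\T_M=\{\tau(M^*\cdot):\tau\in\T\}$ is spanned by $e_k$, $k\in M\zd$.

For functions analytic near the origin we write
$$F\simeq G\quad\mbox{if}\quad F(\xi)-G(\xi)=O(|\xi|^n),\ \ \xi\to\nul .$$
This relation is compatible with sums, products, complex conjugation and linear changes of variable.
A polynomial $t\in\T$ has \emph{vanishing moments of order $n$} if $t\simeq0$. It has
\emph{sum rule of order $n$} if $t(\cdot+\gamma)\simeq0$ for all $\gamma\in\Gamma\setminus\{\nul\}$.

A (refinable) \emph{mask} is an $m_0\in\T$ with $m_0(\nul)=1$. Its \emph{refinable function} is the
compactly supported distribution $\phi$ with $\h\phi(\xi)=\prod_{j\ge1}m_0(M^{*-j}\xi)$
(see \cite[\S~2.4]{NPS}), where $\h f(\xi)=\int f(x)e^{-2\pi i(x,\xi)}dx$.
We put $f_{jk}=m^{j/2}f(M^j\cdot+k)$. The Schwartz class is $S$, its dual is $S'$, the pairing
$\langle f,g\rangle$ extends $\int f\ol g$, and $W_2^N$ is the Sobolev space.

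\subsection{Symmetry of masks and wavelet functions}

Point symmetry of a complex mask has two meanings. To handle them together, fix one of the operations
$$
{\rm(a)}\quad F^\star(\xi)=F(-\xi),\qquad\qquad{\rm(b)}\quad F^\star(\xi)=\ol{F(\xi)} .
$$
In either case $\star$ is an involution with $e_a^\star=e_{-a}$. It respects sums, products,
real constants, conjugation, linear changes of variable and the relation $\simeq$.
We call $t\in\T$ \emph{symmetric} about $p\in\frac12\zd$ if $t=e_{2p}t^\star$, and
\emph{antisymmetric} if $t=-e_{2p}t^\star$.

These properties pass from masks to functions. If $m_0$ is symmetric about $c$, the infinite product
gives $\h\phi=e_{2a}\h\phi^{\,\star}$ with $a=\sum_{j\ge1}M^{-j}c$. If also $t=\pm e_{2p}t^\star$ and
$\h\psi(M^*\cdot)=t\,\h\phi$, then $\h\psi=\pm e_{2b}\h\psi^{\,\star}$ with $b=M^{-1}(p+a)$.
Thus $\psi(x)=\pm\psi(-2b-x)$ in case (a), and $\psi(x)=\pm\ol{\psi(-2b-x)}$ in case (b).
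So it suffices to work with masks.

We turn to earlier work. B.~Han~\cite{Han} studied symmetric masks for general dilation matrices.
S.~S.~Goh, Z.~Y.~Lim and Z.~Shen~\cite{GLS} symmetrized tight frames by taking sums and differences,
which may double the number of generators. S.~Karakaz'yan, M.~Skopina and M.~Tchobanou~\cite{KST}
treated point symmetric interpolatory masks.

The proof in \cite{Kr} translates symmetry into conditions on polyphase components and keeps these
conditions in force at every step. For (I) it uses two kinds of digits, binomial identities for
derivatives, and separate Taylor lemmas for even and for real polynomials of semi-integer degrees.
For (III) it transforms the rows of two $(m+1)\times(m+1)$ matrices and checks their entries.
Krivoshein later carried the method over to general symmetry groups \cite{KrInt}, \cite{KrSym}, \cite{Kr18}.
The closest work, and the simplest treatment of (II) and (III) known to us, is \cite{Kr18}.
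There the dual mask is found by a recursion followed by averaging. The wavelets rest on digits adapted to
the group orbits, a polyphase criterion for symmetry, the vanishing moment lemma \cite[Lemma 14]{KrSk},
and a final symmetrization step. (We compare with the arXiv versions. We know \cite{KrSym} only through
its description in \cite{Kr18}, and have not consulted the monograph \cite{KPS}.)

Here symmetry is never expressed through polyphase components. In (I) it enters at the very end,
by one averaging. In (III) it enters at the very beginning, in a basis of monomials and binomials,
and is then preserved by the operator that produces the dual wavelets. Part (II) is a closed formula.
This removes the polyphase symmetry criterion, the adapted digits, the symmetric Taylor lemmas,
the recursion and the matrix extension.

The individual tools are known. Averaging over a symmetry group is standard (see \cite{Han}, \cite{Kr18}),
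and so is inversion by a truncated geometric series. Lemma~\ref{lemSR} is a form of the sum rule criterion
of N.~Dyn and M.~Skopina~\cite{DSk}; see also \cite{MS} for the description by ideals.
The operator in (III) is the detail operator of the Laplacian pyramid of P.~Burt and E.~Adelson~\cite{BA}
(see \cite{DV}, \cite{Hur}), and its values on monomials appear in \cite[proof of Theorem 5]{Kr18}.
With the digits of \cite{Kr}, our point symmetric wavelets are those of \cite{Kr} up to normalization.
The contribution of this paper is the proof.

\subsection{Paper outline}

Section 2 contains the facts that do not involve symmetry. Parts (I)--(III) are proved in Section 3,
as Theorems \ref{thMask}, \ref{thDual} and \ref{thWave}. Section 4 applies the same argument to the
other symmetry groups considered in \cite{Kr}. Section 5 gives an example.

\section{Preliminary results}

For $t\in\T$ put
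$$[t]=\sum_{\gamma\in\Gamma}t(\cdot+\gamma),$$
so that $[t\ol u]$ is a finite version of the usual bracket product. By (\ref{char}), $[t]$ is $m$ times
the part of $t$ with frequencies in $M\zd$. Hence
\begin{equation}\label{rules}
[t]\in\T_M,\qquad [at]=a[t]\quad(a\in\T_M),\qquad [t]^\star=[t^\star].
\end{equation}
Sorting the frequencies of $t$ by cosets gives the polyphase representation
\begin{equation}\label{poly}
t=\frac1m\sum_{s\in D}[t\,\ol{e_s}]\,e_s .
\end{equation}

\begin{lem}\label{lemTaylor}
For every $F$ analytic near the origin there is $G\in\T$ with $G\simeq F$.
A polynomial $\tau\in\T$ satisfies $\tau\simeq0$ if and only if
$\tau=\sum_{|\alpha|=n}\Pi_\alpha\tau_\alpha$ with $\tau_\alpha\in\T$.
\end{lem}

{\bf Proof.} The functions $w_j=1-e^{2\pi i\xi_j}$ are holomorphic coordinates near the origin, and
$\Pi_\alpha=w^\alpha$. So $F\simeq0$ means that the power series of $F$ in $w$ has no terms of degree
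less than $n$. For general $F$, let $G$ be the sum of those terms. If $\tau\simeq0$, choose $k\in\zd$ so that
$e_k\tau$ is an algebraic polynomial in $w$. Each of its monomials has degree at least $n$, and so is divisible
by some $w^\alpha$ with $|\alpha|=n$. The converse is clear. $\Diamond$

\begin{lem}\label{lemSR}
Let $F$ be analytic near the origin. For $s\in D$ fix any $G_s\in\T$ with $e_sG_s(M^*\cdot)\simeq F$,
as Lemma~\ref{lemTaylor} allows. A polynomial $t\in\T$ satisfies
\begin{equation}\label{SR}
t(\cdot+\gamma)\simeq\delta_{\gamma\nul}F\qquad\forall\gamma\in\Gamma
\end{equation}
if and only if, for some $T_\alpha\in\T$,
$$
t=\frac1m\sum_{s\in D}e_s\,G_s(M^*\cdot)+\sum_{|\alpha|=n}\Pi_\alpha(M^*\cdot)\,T_\alpha .
$$
\end{lem}

{\bf Proof.} Put $t_s=[t\,\ol{e_s}]\,e_s=e_s\tau_s(M^*\cdot)$, where $\tau_s\in\T$.
By the definition of the bracket and by (\ref{poly}),
$$
t_s=\sum_{\gamma\in\Gamma}\ol{e_s(\gamma)}\,t(\cdot+\gamma),\qquad
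t(\cdot+\gamma)=\frac1m\sum_{s\in D}e_s(\gamma)\,t_s .
$$
In view of (\ref{char}), condition (\ref{SR}) therefore says that $t_s\simeq F$, that is $\tau_s\simeq G_s$, for all $s$.
By Lemma~\ref{lemTaylor} this means $\tau_s=G_s+\sum_{|\alpha|=n}\Pi_\alpha\tau_{\alpha s}$. Finally,
$T_\alpha=\frac1m\sum_se_s\tau_{\alpha s}(M^*\cdot)$ is a general element of $\T$. $\Diamond$

\medskip
Masks $m_0,\w m_0$ and wavelet masks $m_\nu,\w m_\nu\in\T$, $\nu=1,\dots,m$, satisfy the
\emph{mixed extension principle} if
\begin{equation}\label{MEP}
t=\sum_{\nu=0}^m[t\,\ol{m_\nu}]\,\w m_\nu\qquad\forall t\in\T .
\end{equation}
This is the usual matrix condition. Indeed, the polyphase components of $m_\nu$ are given by
$\mu_{\nu k}(M^*\cdot)=m^{-1/2}[m_\nu\ol{e_{s_k}}]$, and for $t=m^{-1/2}e_{s_k}$ the $l$-th component
of (\ref{MEP}) reads $\delta_{kl}=\sum_\nu\ol{\mu_{\nu k}}\,\w\mu_{\nu l}$.
The wavelet functions are defined by $\h{\psi^{(\nu)}}(M^*\cdot)=m_\nu\h\phi$, and likewise with tildes.
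For $f\in S$ and $j\ge0$ let
$$
Q_jf=\sum_{k\in\zd}\langle f,\w\phi_{0k}\rangle\phi_{0k}
+\sum_{i=0}^{j-1}\sum_{\nu=1}^m\sum_{k\in\zd}\langle f,\w\psi^{(\nu)}_{ik}\rangle\psi^{(\nu)}_{ik}.
$$

The two conclusions of the next theorem are what \cite{Kr} means by an (almost) \emph{frame-like} system
with \emph{approximation order $n$}. Both \cite{Kr} and \cite{Kr18} quote them from
\cite[Theorems 12, 16]{KrSk}; sharper estimates are in \cite{KK}. We add a proof by standard arguments only
to keep the paper self-contained.

\begin{theo}\label{thAppr}
Let (\ref{MEP}) hold, let $\w m_\nu\simeq0$ for $\nu=1,\dots,m$, and let $f\in S$. Then $Q_jf\to f$ in $S'$.
If $\phi\in L_2(\rd)$, then
$$\|f-Q_jf\|_2\le C\theta^{jn}\|f\|_{W_2^N}.$$
Here $\theta$ is any number in $(|\lambda|^{-1},1)$, $\lambda$ is an eigenvalue of $M$ of least modulus,
and $C,N$ are independent of $f$ and $j$.
\end{theo}

{\bf Proof.} Put $\psi^{(0)}=\phi$ and write $m_\nu=\sum_kh^\nu_ke_k$. Then
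$\psi^{(\nu)}_{jl}=\sqrt m\sum_kh^\nu_{k-Ml}\,\phi_{j+1,k}$, and likewise with tildes.
Take $t=e_k$ in (\ref{MEP}) and apply the linear map $e_r\mapsto\w\phi_{j+1,r}$. This gives
$\w\phi_{j+1,k}=\sqrt m\sum_{\nu,l}\ol{h^\nu_{k-Ml}}\,\w\psi^{(\nu)}_{jl}$, whence
$$
\sum_k\langle f,\w\phi_{j+1,k}\rangle\phi_{j+1,k}
=\sum_{\nu=0}^m\sum_l\langle f,\w\psi^{(\nu)}_{jl}\rangle\psi^{(\nu)}_{jl}.
$$
The rearrangement is legitimate because the coefficients decay rapidly. By induction,
$Q_jf=\sum_k\langle f,\w\phi_{jk}\rangle\phi_{jk}$.

Let $\omega$ be a compactly supported distribution with $\h\omega(\xi)=O(|\xi|^r)$ at the origin.
As $\h\omega$ has polynomial growth, $|\h\omega(\xi)|(1+|\xi|)^d\le C|\xi|^r(1+|\xi|)^{N-r}$ for some $N\ge r$.
The numbers $\langle f,\omega_{jk}\rangle$, $k\in\zd$, are the Fourier coefficients of the periodization of
$m^{j/2}\h f(M^{*j}\cdot)\,\ol{\h\omega}$. Parseval's identity, the Cauchy inequality with weights
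$(1+|\xi+l|)^{-2d}$, $l\in\zd$, and the bound $\|M^{*-j}\|\le C\theta^j$ yield
\begin{equation}\label{coef}
\sum_k|\langle f,\omega_{jk}\rangle|^2
\le Cm^j\int_{\rd}|\h f(M^{*j}\xi)\,\h\omega(\xi)|^2(1+|\xi|)^{2d}d\xi
\le C\theta^{2jr}\|f\|^2_{W_2^N}.
\end{equation}

Let $\chi$ be the indicator of $[0,1)^d$ and $g\in S$. Use (\ref{coef}) with $r=1$ for $\w\phi-\chi$ and
$\phi-\chi$, and Bessel's inequality for $\{\chi_{jk}\}_k$. As $j\to\infty$ we get
$$
\langle Q_jf,g\rangle=\sum_k\langle f,\w\phi_{jk}\rangle\langle\phi_{jk},g\rangle
=\Big\langle\sum_k\langle f,\chi_{jk}\rangle\chi_{jk},\,g\Big\rangle+o(1).
$$
The last sum averages $f$ over cells whose diameters tend to zero, so it tends to $f$ uniformly.
Thus $Q_jf\to f$ in $S'$.

If $\phi\in L_2$, then $\|\sum_ka_k\psi^{(\nu)}_{jk}\|_2\le C\|a\|_{\ell_2}$, since the supports have bounded
overlap. Now (\ref{coef}) with $\omega=\w\psi^{(\nu)}$, $\nu\ge1$, and $r=n$ gives
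$\|Q_{j+1}f-Q_jf\|_2\le C\theta^{jn}\|f\|_{W_2^N}$. Summing the geometric series finishes the proof. $\Diamond$

\section{Construction of point symmetric frame-like wavelets}

In this section $M$ and $c\in\frac12\zd$ are arbitrary, and symmetry is meant in either of the senses (a), (b).

\subsection{Construction of all symmetric initial masks}

For $t\in\T$ put
$$\Sym t=\tfrac12\,(t+e_{2c}t^\star).$$
This polynomial is symmetric about $c$, and equals $t$ if $t$ is already symmetric about $c$.
Call an algebraic polynomial
$$\Lambda(\xi)=\sum_{|\alpha|<n}\lambda'_\alpha\,\frac{(2\pi i\xi)^\alpha}{\alpha!}$$
\emph{admissible} if $\Lambda(\nul)=1$ and $\Lambda^\star=\Lambda$. In case (a) the second condition says that
$\lambda'_\alpha=0$ for odd $|\alpha|$. In case (b) it says that $\lambda'_\alpha$ is real for even $|\alpha|$
and purely imaginary for odd $|\alpha|$. So the $\lambda'_\alpha$ are exactly the parameters of \cite{Kr}.
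For each admissible $\Lambda$ fix, by Lemma~\ref{lemTaylor}, any polynomials $G_s\in\T$ with
\begin{equation}\label{Gs}
G_s\simeq e_{M^{-1}(c-s)}\,\Lambda,\qquad s\in D.
\end{equation}

\begin{theo}\label{thMask}
The masks that are symmetric about $c$ and have sum rule of order $n$ are precisely the polynomials
\begin{equation}\label{mask}
m_0=\Sym\bigg(\frac1m\sum_{s\in D}e_s\,G_s(M^*\cdot)+\sum_{|\alpha|=n}\Pi_\alpha(M^*\cdot)\,T_\alpha\bigg),
\end{equation}
where $\Lambda$ is admissible and $T_\alpha\in\T$ are arbitrary. The mask (\ref{mask}) satisfies
$m_0\simeq e_c\,\Lambda(M^*\cdot)$.
\end{theo}

{\bf Proof.} Put $F=e_c\Lambda(M^*\cdot)$, so that $F(\nul)=1$ and $e_{2c}F^\star=F$. By Lemma~\ref{lemSR},
the expression in parentheses is the general solution $t$ of (\ref{SR}). We have
$t^\star(\cdot+\gamma)=(t(\cdot\mp\gamma))^\star$, with the upper sign in case (a), and $-\Gamma=\Gamma$
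modulo $\zd$. Hence $e_{2c}t^\star$ also solves (\ref{SR}), and so does $\Sym t$. Thus (\ref{mask}) has all
the stated properties.

Conversely, let a mask $m_0$ be symmetric about $c$ and have sum rule of order $n$. The function
$(e_{-c}m_0)(M^{*-1}\cdot)$ is $\star$-invariant, so its Taylor polynomial $\Lambda$ of order $n-1$ is
admissible. For this $\Lambda$ the mask $m_0$ solves (\ref{SR}), and $m_0=\Sym m_0$. $\Diamond$

\medskip
The next two remarks are not needed for the proof. They make (\ref{mask}) fully explicit and match it with \cite{Kr}.

\begin{rem}\label{remExpl}\rm
Expand $e_x=\prod_j(1-w_j)^{x_j}$ in the coordinates $w$ of Lemma~\ref{lemTaylor}, and use
$\partial_x^\alpha e_x=(2\pi i\xi)^\alpha e_x$. This gives the following solution of (\ref{Gs}):
$$
G_s=\sum_{|\beta|<n}(-1)^{|\beta|}\,\Pi_\beta\sum_{|\alpha|<n}\frac{\lambda'_\alpha}{\alpha!}\,
\partial_x^\alpha\binom x\beta\bigg|_{x=M^{-1}(c-s)},\qquad \binom x\beta=\prod_{j=1}^d\binom{x_j}{\beta_j}.
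$$
With real $\lambda'_\alpha$ and $T_\alpha=0$, the mask has real coefficients. With $\Lambda=1$ it has
linear-phase moments of order $n$, that is, $m_0\simeq e_c$.
\end{rem}

\begin{rem}\rm
Let $s'$ be the digit congruent to $2c-s$ modulo $M\zd$. In \cite{Kr} the digits are chosen so that
$s'=2c-s$ whenever $s'\ne s$. The masks of \cite[Theorems 9, 10]{Kr} are (\ref{mask}) with $T_\alpha=0$
and with solutions of (\ref{Gs}) for which the first sum is already symmetric.

By (\ref{poly}), the second sum in (\ref{mask}) contributes the terms $\Sym(e_sW(M^*\cdot))$, $s\in D$, with
arbitrary $W=\sum_{|\alpha|=n}\Pi_\alpha\tau_\alpha$. If $s'\neq s$, such a term is
$$\tfrac12\big(e_sW(M^*\cdot)+e_{2c-s}W^\star(M^*\cdot)\big).$$
Since $W^\star\simeq0$ as well, one digit of each pair suffices. If $s'=s$, write
$e_{M^{-1}(s-c)}\tau_\alpha=A_\alpha+B_\alpha$ with $A_\alpha^\star=A_\alpha$ and $B_\alpha^\star=-B_\alpha$.
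Both parts have frequencies in $M^{-1}(c-s)+\zd$. As $\Pi_\alpha^\star=\ol{\Pi_\alpha}$, the term is
$$e_c\sum_{|\alpha|=n}\big(A_\alpha\,{\rm Re}\,\Pi_\alpha+iB_\alpha\,{\rm Im}\,\Pi_\alpha\big)(M^*\cdot).$$
These are the two kinds of terms in the general forms of \cite[Theorems 16, 17]{Kr}.
\end{rem}

\subsection{Construction of dual masks and wavelets}

A mask $\w m_0$ is called \emph{dual} to $m_0$ if $m_0\,\ol{\w m_0}\simeq1$.

\begin{theo}\label{thDual}
If a mask $m_0$ is symmetric about $c$, then
\begin{equation}\label{dual}
\w m_0=m_0\sum_{j=0}^{n-1}\big(1-|m_0|^2\big)^j
\end{equation}
is a dual mask symmetric about $c$.
\end{theo}

{\bf Proof.} The polynomial $|m_0|^2$ is $\star$-invariant and equals $1$ at the origin. So $\w m_0$ is a mask
with the symmetry of $m_0$, and $1-m_0\ol{\w m_0}=(1-|m_0|^2)^n\simeq0$. $\Diamond$

\medskip
Define an involution $\nu\mapsto\nu'$ of $\{1,\dots,m\}$ by $s_\nu+s_{\nu'}\in2c+M\zd$, and put
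\begin{equation}\label{basis}
m_\nu=\begin{cases}
e_{s_\nu}/\sqrt m,&\nu=\nu',\\
(e_{s_\nu}+e_{s_{\nu'}})/\sqrt{2m},&\nu<\nu',\\
(e_{s_\nu}-e_{s_{\nu'}})/\sqrt{2m},&\nu>\nu'.
\end{cases}
\end{equation}
Clearly $m_\nu$ is symmetric ($\nu\le\nu'$) or antisymmetric ($\nu>\nu'$) about $p_\nu=\frac12(s_\nu+s_{\nu'})$.
The sum $[t\ol u]u+[t\ol v]v$ does not change when $u,v$ are replaced by $(u\pm v)/\sqrt2$. So (\ref{poly})
becomes
\begin{equation}\label{expand}
t=\sum_{\nu=1}^m[t\,\ol{m_\nu}]\,m_\nu\qquad\forall t\in\T .
\end{equation}

\begin{theo}\label{thWave}
Let $m_0$ be a mask with sum rule of order $n$, let $\w m_0$ be any dual mask, and let both be symmetric
about $c$. Define $m_\nu$ by (\ref{basis}) and put
$$
\w m_\nu=m_\nu-[m_\nu\ol{m_0}]\,\w m_0,\qquad\nu=1,\dots,m .
$$
Then (\ref{MEP}) holds, and each $\w m_\nu$, $\nu\ge1$, has vanishing moments of order $n$ and the same
symmetry as $m_\nu$. Consequently, the wavelet functions $\psi^{(\nu)},\w\psi^{(\nu)}$ are
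symmetric/antisymmetric and generate a frame-like system with approximation order $n$.
\end{theo}

{\bf Proof.} Put $Ru=u-[u\,\ol{m_0}]\,\w m_0$, so that $\w m_\nu=Rm_\nu$ for $\nu\ge1$.

\emph{Reconstruction.} By (\ref{rules}), $R$ is linear over $\T_M$. Applying it to (\ref{expand}) gives
$$t-[t\,\ol{m_0}]\,\w m_0=\sum_{\nu=1}^m[t\,\ol{m_\nu}]\,\w m_\nu,$$
which is (\ref{MEP}).

\emph{Vanishing moments.} By the sum rule, all terms of $[u\,\ol{m_0}]$ with $\gamma\ne\nul$ are $\simeq0$.
Hence, for every $u\in\T$,
$$Ru\simeq u\,(1-\ol{m_0}\,\w m_0)\simeq0 .$$

\emph{Symmetry.} Let $u^\star=\pm e_{-2p}u$ and $2c-2p\in M\zd$, as is the case for $u=m_\nu$, $p=p_\nu$.
Then $e_{2c-2p}\in\T_M$, and (\ref{rules}) gives
\begin{equation}\label{symR}
(Ru)^\star=\pm\big(e_{-2p}u-[e_{2c-2p}\,u\,\ol{m_0}]\,e_{-2c}\w m_0\big)=\pm e_{-2p}\,Ru .
\end{equation}

The last assertion follows from Section 1.2 and Theorem~\ref{thAppr}. $\Diamond$

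\section{Axial symmetric and highly symmetric frame-like wavelets}

Let $H$ be a finite group of unimodular integer matrices such that $EM\zd=M\zd$ and $c-Ec\in\zd$ for all
$E\in H$. The first condition follows from the assumption $MHM^{-1}=H$ made in \cite{Kr}.
Put $t^E=t(E^*\cdot)$. We call $t$ \emph{$H$-symmetric} about $p$ if $t^E=e_{Ep-p}\,t$ for all $E\in H$,
and \emph{$H$-symmetric/antisymmetric} if this holds up to signs depending on $E$.
Consider two situations.
\begin{itemize}
\item[(A)] $H=\{{\rm diag}(\pm1,\dots,\pm1)\}$, $c\in\frac12\zd$, and $M\zd=q_1\z\times\dots\times q_d\z$
with integers $q_j\ge1$. For $d=2$ this includes all diagonal and antidiagonal dilation matrices.
\item[(B)] $c\in\zd$, and $Es-s\in M\zd$ for all $E\in H$, $s\in D$.
\end{itemize}
The following statement contains \cite[Theorems 24--28, 30, 31]{Kr}.

\begin{theo}
There is a mask that is $H$-symmetric about $c$ and has sum rule of order $n$. For every such mask $m_0$,
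formula (\ref{dual}) gives a dual mask that is $H$-symmetric about $c$. In cases (A) and (B), for any dual mask
$\w m_0$ with this symmetry there are wavelet masks $m_\nu,\w m_\nu$, $\nu=1,\dots,m$, satisfying (\ref{MEP})
and $\w m_\nu\simeq0$. They are $H$-symmetric/antisymmetric in case (A) and $H$-symmetric in case (B).
\end{theo}

{\bf Proof.} The map $t\mapsto t^E$ respects sums, products, conjugation and $\simeq$, and $e_a^E=e_{Ea}$.
Since $E$ preserves $M\zd$, we have $[t]^E=[t^E]$, and $E^*$ permutes $\Gamma\setminus\{\nul\}$ modulo $\zd$.
Let $t$ solve (\ref{SR}) with $F=e_c$. Then so does each $e_{c-Ec}\,t^E$, and the mean of these polynomials
over $H$ is the required mask. The proof of Theorem~\ref{thDual} applies because $(|m_0|^2)^E=|m_0|^2$.

Again put $\w m_\nu=Rm_\nu$. Reconstruction and vanishing moments need only (\ref{expand}).
If $u^E=\pm e_{Ep-p}u$ and
\begin{equation}\label{center}
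E(p-c)-(p-c)\in M\zd,
\end{equation}
then the computation (\ref{symR}) gives $(Ru)^E=\pm e_{Ep-p}Ru$. So it remains to find polynomials $m_\nu$
that satisfy (\ref{expand}) and have the required symmetry about centers obeying (\ref{center}).

In case (B) take $m_\nu=e_{s_\nu}/\sqrt m$ and $p=s_\nu$. Here (\ref{center}) holds because $H$ acts
trivially on $\zd/M\zd$. In case (A) take the $m$ products $u_1(\xi_1)\cdots u_d(\xi_d)$, where $u_j$ runs
over the univariate polynomials (\ref{basis}) built from $\z/q_j\z$ and $c_j$. For $t=e_k$, identity
(\ref{expand}) is the product of $d$ univariate identities. The center $p$ of each product satisfies
$2(p_j-c_j)\in q_j\z$ for all $j$, which gives (\ref{center}). $\Diamond$

\section{Example}

Let $M=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, $c=(\frac12,0)$, $n=2$, $s_1=(0,0)$,
$s_2=(1,0)$. Then $1'=2$ and $\Gamma=\{\nul,(\frac12,\frac12)\}$. Write $z_j=e^{2\pi i\xi_j}$ and
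$x_j=\cos2\pi\xi_j$. For $\Lambda=1$, Remark~\ref{remExpl} gives $G_{s_1}=\frac14(2+z_1+z_2)$, and
$G_{s_2}=G_{s_1}^\star$ also satisfies (\ref{Gs}). Formula (\ref{mask}) with $T_\alpha=0$ yields
$$m_0=\tfrac14(1+z_1)(1+x_2).$$
Since $m_0\simeq e_c$, the mask $\w m_0=\frac12(1+z_1)$ is dual to it. Theorem~\ref{thWave} gives
\begin{align*}
m_1&=\tfrac12(z_1+1),&\w m_1&=\tfrac14(z_1+1)(1-x_1x_2),\\
m_2&=\tfrac12(z_1-1),&\w m_2&=\tfrac14(z_1-1)(2-x_2-x_1x_2).
\end{align*}
The first pair is symmetric about $c$ and the second is antisymmetric. Both dual wavelet masks are $O(|\xi|^2)$.

\end{document}
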